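\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Edir}{E^{\mathrm{dir}}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title[Entropy in the Galois Closure of a Random Cover]
{Optimal Entropy Growth in the Galois Closure of a Random Graph Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C80; Secondary 05C81, 60B15}

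\begin{abstract}
A random covering map of degree $n$ to a fixed graph, $B$, determines a
cover whose fibre is the set of $K$-tuples of distinct sheets. For $K=n$
this is the Galois closure, which for a bouquet is a random Cayley graph of
the symmetric group. These covers are expected to satisfy the Alon bound,
and this is known when $K$ is at most a small power of $n$.

In this article we prove an entropy form of this statement for all
$K\le n/\log^6 n$ and every base graph with at least two independent cycles.
If $\mu$ is the Perron--Frobenius eigenvalue of the Hashimoto matrix of $B$,
then after $(1+o(1))K\log_\mu n$ non-backtracking steps a $K$-tuple has
relative entropy $o(K)$ with respect to the uniform distribution. The time
is optimal. It follows that the Galois closure has the same entropy rate and
exponential growth rate as the universal cover up to radius of order
$n/\log^5 n$. It also follows that two random permutations carry a given
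$K$-tuple to a typical one, up to $o(K)$ errors, by a word of asymptotically
least possible length. We do not prove the eigenvalue bound itself.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the relativized Alon conjecture for the covers that
lie between a random covering graph and its Galois closure.

For the random cover itself the picture is now fairly complete. Alon's
conjecture was proved by Friedman \cite{friedman}. Its relativization was
proved for regular base graphs by Friedman and Kohler \cite{fk} and by
Bordenave \cite{bordenave}, and for all base graphs by Bordenave and Collins
\cite{bc}. The probability of a non-Alon eigenvalue, which is the subject of
the second main theorem of \cite{fk}, has been studied further in
\cite{cgtv,parraud}.

A cover of degree $n$ of a graph, $B$, is given by a permutation of $[n]$ on
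each edge of $B$. These permutations also act on $K$-tuples of distinct
points, and so define a cover $G^{(K)}$. If $B$ is a bouquet of $k$
whole-loops, then $G^{(n)}$ is the Cayley graph of $\cS_n$ with $k$ random
generators. Whether these much larger graphs satisfy the Alon bound is a
well-known open problem; see the introduction to \cite{cassidy}.

For fixed $K$, Friedman, Joux, Roichman, Stern, and Tillich \cite{fjrst}
showed that $G^{(K)}$ is an expander, so that a few random permutations are
``quickly transitive.'' The Alon bound was proved for $K=2$ in \cite{bc},
for fixed $K$ in \cite{cgtv}, and for $K\le n^\alpha$ with $\alpha<1/20$ by
Cassidy \cite{cassidy}. The Cayley graph is conjectured to look like a tree
up to radius about $n$, ignoring logarithms \cite{ghssv}. Eberhard
\cite{eberhard} proves this up to radius of order $n^{1/3}$, and Helfgott,
Seress, and Zuk \cite{hsz} bound the diameter by $n^2\log^{O(1)}n$.

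One of the main consequences of the Alon bound is that random walks spread
as fast as they do on the universal cover, until they fill the graph
\cite{lp,bl}; see \cite{ls,ck} for direct proofs when $K=1$. Our first main
theorem proves this consequence, measured in entropy, for all
$K\le n/\log^6n$. Our second main theorem deduces that the Galois closure
grows at the optimal rate up to radius of order $n/\log^5n$. Both theorems
have the sharp constant, and both apply to two random permutations. They fall
short of the Alon bound: we prove no eigenvalue estimate, and no mixing in
total variation.

Let us indicate the difficulty and the idea. A $K$-tuple needs about
$K\log n$ steps to mix, and in this time it uses about $K^2\log n$ values of
the permutations. There are only $O(n)$ such values. So for $K$ beyond
$n^{1/2}$ one cannot reveal the cover as the walk proceeds, which is how
expected traces have been estimated since \cite{bs}.

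We instead add one point at a time. Suppose that the final positions of $K$
points help to predict the final position of another point. We cyclically
switch $r$ random edges of the cover in each of the $r$ possible ways, where
$r$ is somewhat larger than $\log n$. Each of the $r$ resulting covers is
uniformly distributed, so in each of them the prediction works equally well.
A point that crosses a switched edge has $r$ different futures, one in each
cover. Naming this one point costs only $\log n$ in entropy, and then helps
to predict all $r$ futures. But these futures are also the trajectories of
$r$ points in the original cover, and $r$ is small enough that we know these
to mix. Comparing the two estimates gives a linear recursion in $K$, and its
solution has the sharp constant.

Switchings are a standard tool for random graphs \cite{mckay,bhy}. The
increment that we bound is an analogue of the EXIT function of coding theory
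\cite{kudekar}, and the points that cross a fixed edge form an inverted orbit
in the sense of \cite{be}. We use no results from these papers.

Section~\ref{se_defs} fixes our notation, and Section~\ref{se_main} states
the results. Section~\ref{se_short} treats tuples of polylogarithmic size.
Section~\ref{se_switch} proves the Switching Lemma, which is the main step.
Section~\ref{se_proofs} deduces the main theorems, and
Section~\ref{se_limits} describes where the method stops.

\section{Review of the Main Definitions}
\label{se_defs}

We mostly follow the terminology of \cite{fk}.

\subsection{Basic Notation and Conventions}

We write $[n]=\{1,\ldots,n\}$, and $\cS_n$ for its group of permutations. The
set of $K$-tuples of distinct elements of $[n]$ is $[n]_K$, and its size is
$(n)_K=n(n-1)\cdots(n-K+1)$. We will use the bound
\begin{equation}\label{eq_falling}
\log (n)_K\ge K\log n-K^2/n \qquad (K\le n/2).
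\end{equation}
Logarithms are natural. The letter $C$ denotes positive constants that depend
only on the base graph and may change from line to line. We always assume
that $n$ is sufficiently large.

\subsection{Graphs, the Permutation Model, Covers by Tuples}

Throughout, $B$ is a fixed finite connected graph without half-loops, all of
whose degrees are at least two, and which is not a cycle. Multiple edges and
whole-loops are allowed. Its set of directed edges is $\Edir_B$, and
$\iota e$ is the reverse of $e$. Any connected graph without half-loops that
has two independent cycles takes this form once its leaves are pruned.

A {\em permutation assignment} is a map $\sigma\colon\Edir_B\to\cS_n$ with
$\sigma(\iota e)=\sigma(e)^{-1}$. In the {\em permutation model}, $\sigma$ is
chosen uniformly. It defines a cover, $G$, with vertex set $V_B\times[n]$, in
which the lifts of $e$ run from $(\tail e,y)$ to $(\head e,\sigma(e)y)$.

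Replacing $[n]$ by $[n]_K$, with the diagonal action, gives the cover
$G^{(K)}$. Thus $G^{(1)}=G$. The cover $G^{(n)}$ is Galois with group
$\cS_n$, and we call it the {\em Galois closure} even when it is not
connected. For a walk $w=(f_1,\ldots,f_L)$ in $B$ we put
$\sigma(w)=\sigma(f_L)\cdots\sigma(f_1)$.

\subsection{The Non-Backtracking Walk}

The {\em Hashimoto matrix}, $H_B$, is indexed on $\Edir_B$. Its $(e,e')$
entry is $1$ if $\head e=\tail e'$ and $e'\ne\iota e$, and is $0$ otherwise.
Under our assumptions $H_B$ is irreducible (see \cite{ks}), and its
Perron--Frobenius eigenvalue is greater than one. We set
$$
\mu=\mu_1(B),\qquad h=\log\mu .
$$
Let $\psi>0$ satisfy $H_B\psi=\mu\psi$. By {\em the walk} we mean the
stationary Markov chain $e_0,e_1,\ldots$ on $\Edir_B$ with transition
probabilities
$$
H_B(e,e')\,\frac{\psi(e')}{\mu\,\psi(e)},
$$
taken independent of $\sigma$. If $B$ is $d$-regular, this is the usual
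non-backtracking random walk and $\mu=d-1$.

The factors of $\psi$ telescope along a walk. Hence every non-backtracking
walk of length $L$ has probability between $\mu^{-L}/C$ and $C\mu^{-L}$, and
there are at most $C\mu^L$ such walks. For $0\le a\le b$ we put
$$
g_{a,b}=\sigma(e_b)\cdots\sigma(e_{a+1}),\qquad g_t=g_{0,t}.
$$

\subsection{Entropy and Deficiency}

We write $\Ent(U)$ and $\Ent(U\mid V)$ for Shannon entropy and conditional
entropy.

\begin{definition}
For $0\le K\le n$, $t\ge0$, and $x\in[n]_K$, the {\em deficiency} is
$$
D(K,t)=\log(n)_K-\Ent(g_tx\mid\sigma,e_0,e_t).
$$
\end{definition}

In words, we fix the cover and the two end edges in $B$, take the relative
entropy of the position in the fibre of $G^{(K)}$ with respect to the uniform
distribution, and then average. The conditioning on $\sigma$ is essential:
the only randomness that is counted is that of the walk.

The law of $\sigma$ is invariant under simultaneous conjugation, so $D(K,t)$
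does not depend on $x$. Clearly $0\le D(K,t)\le K\log n$. By counting walks,
\begin{equation}\label{eq_trivial}
D(K,t)\ge\log(n)_K-ht-C .
\end{equation}

\section{Main Results}
\label{se_main}

\subsection{The First Main Theorem}

\begin{theorem}\label{th_first}
There is a constant $C=C(B)$ such that the following holds for every
$\epsilon>0$ and all $n\ge n_0(B,\epsilon)$. If
$$
1\le K\le \frac{n}{\log^6n},\qquad t\ge(1+\epsilon)\frac{K\log n}{h},
$$
then
$$
D(K,t)\le \frac{CK}{\sqrt{\log n}} .
$$
\end{theorem}

By \eqref{eq_trivial}, at time $(1-\epsilon)K\log n/h$ the deficiency is still
at least $(\epsilon-o(1))K\log n$. So the time in Theorem~\ref{th_first}
cannot be improved.

\subsection{Optimally Quick Transitivity}

The next statement does not mention entropy.

\begin{corollary}\label{co_transitive}
Fix $\epsilon>0$. Let $1\le K\le n/\log^6n$ and $x\in[n]_K$, and let
$y\in[n]_K$ be uniform and independent of $\sigma$. With probability tending
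to $1$ as $n\to\infty$, both of the following hold.
\begin{enumerate}
\item Some non-backtracking walk, $w$, of length
$\lceil(1+\epsilon)K\log n/h\rceil$ has $\sigma(w)x_i=y_i$ for all but at
most $K/\log^{1/5}n$ values of $i$.
\item Every non-backtracking walk, $w$, of length at most
$(1-\epsilon)K\log n/h$ has $\sigma(w)x_i\ne y_i$ for more than
$\epsilon K/2$ values of $i$.
\end{enumerate}
\end{corollary}

For two random permutations, the critical word length is $K\log_3 n$.

\subsection{The Second Main Theorem}

For a fixed $\sigma$, let $S_\sigma(t)$ be the entropy of the random
permutation $g_t$. Counting walks gives $S_\sigma(t)\le ht+C$.

\begin{theorem}\label{th_second}
Fix $\epsilon>0$. With probability tending to $1$ as $n\to\infty$,
$$
S_\sigma(t)\ge(1-\epsilon)ht
\qquad\text{for all}\quad 1\le t\le\frac{n}{h\log^5n}.
$$
In particular, for all such $t$ the non-backtracking walks of length $t$ give
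at least $\mu^{(1-\epsilon)t}$ distinct permutations.
\end{theorem}

Thus in the Cayley graph of $\cS_n$ with $k\ge2$ random generators, the ball
of radius $t$ has at least $(2k-1)^{(1-\epsilon)t}$ vertices throughout this
range. The girth bound of \cite{eberhard} gives this for $t$ up to order
$n^{1/3}$.

\subsection{Conjectures Regarding Theorem~\ref{th_first}}

We expect the following strengthenings, neither of which is proved here. The
second is a form of the open problem discussed in the introduction. The
restriction $K\le n-2$ excludes the sign character.

\begin{conjecture}
Fix $\epsilon>0$, and let $1\le K\le n-2$.
\begin{enumerate}
\item If $t\ge(1+\epsilon)\log(n)_K/h$, then $D(K,t)\to0$.
\item With probability tending to $1$, every new adjacency eigenvalue of
$G^{(K)}\to B$ has absolute value at most $\epsilon$ plus the spectral radius
of the universal cover of $B$.
\end{enumerate}
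\end{conjecture}

\subsection{Results Needed from Information Theory}

We freely use the chain rule, and the fact that conditioning does not
increase entropy \cite{ct}. We need three further standard facts.

First, if $U,V$ take values in $[n]$, and $\Prob[U\ne V]\le p$ with
$p\ge1/n$, then Fano's inequality \cite{ct} gives
\begin{equation}\label{eq_fano}
\Ent(U\mid V)\le 3p\log n .
\end{equation}
Indeed, for $p\le1/2$ Fano's bound is at most $p\log(e/p)+p\log n$, and for
$p>1/2$ there is nothing to prove.

Second, if $Q$ is a distribution on $[n]$ and $z\in[n]$, then
\begin{equation}\label{eq_gibbs}
Q(z)\le\bigl(\log n-\Ent(Q)\bigr)+2/n .
\end{equation}
This is the Gibbs variational inequality applied to the indicator function of
$z$.

Third, we use Marton's inequality \cite{marton}. Any distribution, $Q$, on
$[n]^K$ can be coupled with the uniform distribution on $[n]^K$ so that the
expected number of unequal coordinates is at most
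\begin{equation}\label{eq_marton}
\sqrt{K\bigl(K\log n-\Ent(Q)\bigr)/2}\, .
\end{equation}

\section{Free Choices and Short Tuples}
\label{se_short}

In this section we record two identities for the deficiency, and estimate it
for tuples that are short enough for the classical method to apply.

\subsection{Two Identities}

The first identity is of the kind used by Kaimanovich and Vershik \cite{kv}.

\begin{lemma}\label{le_identities}
Let $X=(g_t(1),\ldots,g_t(K))$. For $0\le a\le t$,
\begin{equation}\label{eq_time}
\Ent(X\mid\sigma,e_0,e_a,e_{a+1},\ldots,e_t)=\log(n)_K-D(K,a).
\end{equation}
In particular, $D(K,t)$ is non-increasing in $t$. For $K<i\le n$,
\begin{equation}\label{eq_increment}
\Ent\bigl(g_t(i)\mid\sigma,e_0,e_t,X\bigr)
=\log(n-K)-\bigl(D(K+1,t)-D(K,t)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The conditioning in \eqref{eq_time} determines $g_{a,t}$, so we may replace
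$X$ by $(g_a(1),\ldots,g_a(K))$. By the Markov property we may then drop
$e_{a+1},\ldots,e_t$ from the conditioning. This proves \eqref{eq_time}. Its
left-hand side is at most $\Ent(X\mid\sigma,e_0,e_t)$, which gives
monotonicity. Equation~\eqref{eq_increment} is the chain rule for the tuple
$(1,\ldots,K,i)$.
\end{proof}

\subsection{The Deficiency of Short Tuples}

\begin{lemma}\label{le_short}
For all $1\le r\le n$ and $L\ge1$,
$$
D(r,L)\le C\left(\frac{r^3L^2\log n}{n}+n^r\mu^{-L}\right).
$$
\end{lemma}

\begin{proof}
Since $D(r,L)\le r\log n$, we may assume that $r^2L^2\le n/8$. Let
$x=(1,\ldots,r)$. Call a non-backtracking walk, $w$, of length $L$ from a
vertex, $v$, {\em clean} if its $r$ lifts from $(v,1),\ldots,(v,r)$ visit
$r(L+1)$ distinct vertices of $G$.

As in \cite{bs}, we reveal $\sigma$ by following lifts one step at a time. A
step is {\em free} if its edge of $G$ has not been traversed before, in either
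direction. After at most $N$ steps, a free step ends at any specified vertex
with conditional probability at most $1/(n-N)$.

Follow the $r$ lifts of a fixed $w$ in turn. Every step is free, up to and
including the first one that ends at a starting vertex or a previously
visited vertex. Hence
\begin{equation}\label{eq_clean}
\Prob[w\text{ is not clean}]\le\frac{rL\cdot r(L+1)}{n-rL}
\le\frac{3r^2L^2}{n}.
\end{equation}

Next let $w\ne w'$ be non-backtracking walks of length $L$ with the same
initial vertex and the same last edge. We claim that
\begin{equation}\label{eq_collision}
\Prob[w,w'\text{ are clean and }\sigma(w)x=\sigma(w')x]\le(n-2rL)^{-r}.
\end{equation}
Let $s<L$ be the last position at which $w$ and $w'$ differ. Follow all lifts
of $w$, and then all lifts of $w'$. On the event in \eqref{eq_collision},
step $s$ of the $i$-th lift of $w'$ ends at the vertex, $u_i$, that the $i$-th
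lift of $w$ reaches after $s$ steps.

This step is free. Indeed, since $w'$ is clean, its edge was not used by an
earlier step of a lift of $w'$. Since $w$ is clean, the lifts of $w$ use only
two edges at $u_i$. Directed towards $u_i$, these lie over the $s$-th edge of
$w$ and over the reverse of the $(s+1)$-th edge of $w$. The $s$-th edge of
$w'$ is not the former, by the choice of $s$. It is not the latter, because
$w'$ is non-backtracking and has the same $(s+1)$-th edge as $w$. So $r$
specified steps must be free and end at specified vertices, which proves
\eqref{eq_collision}.

Now let $w=(e_1,\ldots,e_L)$ and $F=(\sigma,e_0,e_L)$, and put
$$
\nu(y)=\Prob[w\text{ is clean and }g_Lx=y\mid F],\qquad
\alpha=\sum_y\nu(y),\qquad \eta=1-\EE\alpha .
$$
By \eqref{eq_clean}, $\eta\le3r^2L^2/n$. Two copies of $w$ that are
conditionally independent given $(e_0,e_L)$ are equal with probability at
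most $C\mu^{-L}$. So \eqref{eq_collision} gives
$$
(n)_r\,\EE\sum_y\nu(y)^2
\le(1-2rL/n)^{-r}+Cn^r\mu^{-L}
\le1+\frac{4r^2L}{n}+Cn^r\mu^{-L}.
$$
Conditioning further on whether $w$ is clean shows that
$\Ent(g_Lx\mid F)\ge\EE\sum_y\nu(y)\log(\alpha/\nu(y))$. We use this together
with $\log u\le u-1$ and $-\alpha\log\alpha\le1-\alpha$ to get
\begin{align*}
D(r,L)
&\le\EE\Bigl[(1-\alpha)\log(n)_r
+\sum_y\nu(y)\log\bigl((n)_r\,\nu(y)\bigr)-\alpha\log\alpha\Bigr]\\
&\le\eta\, r\log n+(n)_r\,\EE\sum_y\nu(y)^2-1+2\eta .
\end{align*}
The lemma follows.
\end{proof}

\subsection{Returns of a Single Point}

\begin{lemma}\label{le_return}
For every $\ell\ge1$ and $z\in[n]$,
$$
\Prob[\head e_\ell=\head e_0\text{ and }g_\ell(z)=z]\le\frac{C\log^3n}{n}.
$$
\end{lemma}

\begin{proof}
Let $L=\lceil2\log n/h\rceil$. For $\ell\le L$, use \eqref{eq_clean} with
$r=1$. For $\ell>L$, Lemmas~\ref{le_identities} and~\ref{le_short} give
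$D(1,\ell)\le D(1,L)\le C\log^3n/n$. Apply \eqref{eq_gibbs} to the law of
$g_\ell(z)$ given $(\sigma,e_0,e_\ell)$, and average.
\end{proof}

\section{The Switching Lemma}
\label{se_switch}

The following lemma bounds the deficiency of one additional point by the rate
at which the deficiency of the previous points is falling.

\begin{lemma}\label{le_switch}
Let $K,r,L,M,t$ be integers with
$$
0\le K<n,\qquad 2\le r\le n^{1/2},\qquad L,M\ge1,\qquad t>ML .
$$
Then
\begin{equation}\label{eq_switch}
\begin{split}
D(K+1,t)-D(K,t)\le{}&\frac{D(K,t-ML)-D(K,t)}{rM}
+\frac{\log n+D(r,L)+1}{r}\\
&+\frac{Ct\log n}{n}\left(r+\log^3n+\frac{rK}{M}\right).
\end{split}
\end{equation}
\end{lemma}

The proof occupies the rest of this section. We write
$$
\delta=D(K+1,t)-D(K,t),\qquad X=(g_t(1),\ldots,g_t(K)).
$$

\subsection{The Switched Covers}

Let $Z=(z_0,\ldots,z_{r-1})$ be uniform in $[n]_r$, and independent of
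$\sigma$ and of the walk. Let $\rho$ be the cycle
$(z_0\ z_1\ \cdots\ z_{r-1})$. For $f\in\Edir_B$ and $0\le j<r$, define a
permutation assignment $\sigma^{f,j}$ by
$$
\sigma^{f,j}(f)=\rho^j\sigma(f),\qquad
\sigma^{f,j}(\iota f)=\sigma(\iota f)\rho^{-j},
$$
and $\sigma^{f,j}(e)=\sigma(e)$ for all other $e$. The only edges of $G$ that
are altered are the lifts of $f$ whose heads lie in $\{\head f\}\times Z$,
and their reverses.

Let $g^{f,j}_{a,b}$, $g^{f,j}_t$, and $X^{f,j}$ be defined from
$\sigma^{f,j}$, using the same walk. Let
$$
J=\bigl(X^{f,j}\bigr)_{f\in\Edir_B,\ 0\le j<r}.
$$
Since $X^{f,0}=X$, the variable $J$ determines $X$.

Conversely, $J$ contains little more than $X$. For fixed $i$, the points
$g_0(i),\ldots,g_t(i)$ are independent of $Z$, so they all avoid $Z$ except
with probability at most $2tr/n$. When they do, $g^{f,j}_t(i)=g_t(i)$ for all
$f,j$. Applying \eqref{eq_fano} to each of the $(\#\Edir_B)rK$ coordinates of
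$J$ gives
\begin{equation}\label{eq_J}
\Ent(J\mid X)\le\frac{Cr^2Kt\log n}{n}.
\end{equation}

\subsection{The Choice of a Time Window}

For $1\le a\le t$, let
$$
\cF_a=(\sigma,Z,e_0,e_a,e_{a+1},\ldots,e_t).
$$
For each of the $M$ times $a=t-L,\,t-2L,\ldots,t-ML$, let
$$
I_a=\Ent(J\mid\cF_{a+L})-\Ent(J\mid\cF_a).
$$
The sum of the $I_a$ telescopes. Since $Z$ is independent of $\sigma$ and the
walk, \eqref{eq_time} gives
\begin{align*}
\sum_aI_a&=\Ent(J\mid\cF_t)-\Ent(J\mid\cF_{t-ML})\\
&\le\Ent(X\mid\cF_t)+\Ent(J\mid X)-\Ent(X\mid\cF_{t-ML})\\
&=D(K,t-ML)-D(K,t)+\Ent(J\mid X).
\end{align*}
By \eqref{eq_J}, we can therefore fix a (deterministic) time, $a$, with
$1\le a\le t-L$ and
\begin{equation}\label{eq_window}
I_a\le\frac{D(K,t-ML)-D(K,t)}{M}+\frac{Cr^2Kt\log n}{nM}.
\end{equation}

For this $a$, put
$$
Y=(Y_0,\ldots,Y_{r-1}),\qquad Y_j=g_{a,t}(z_j),\qquad
\cG=(\cF_{a+L},e_a).
$$
We will bound $\Ent(Y\mid\cG,J)$ from below and from above.

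\subsection{The Lower Bound: $r$ Points in One Cover}

The variable $\cG$ determines $g_{a+L,t}$. By the Markov property and
stationarity,
$$
\Ent(Y\mid\cG)=\Ent(g_{a,a+L}Z\mid\sigma,Z,e_a,e_{a+L})
=\log(n)_r-D(r,L).
$$
Both $Y$ and $\cG$ are functions of $\cF_a$, and $\cF_{a+L}$ is a function of
$\cG$. Hence
$$
\Ent(Y\mid\cG)-\Ent(Y\mid\cG,J)
=\Ent(J\mid\cG)-\Ent(J\mid\cG,Y)\le I_a .
$$
Using \eqref{eq_falling} and $r^2\le n$, we conclude that
\begin{equation}\label{eq_lower}
\Ent(Y\mid\cG,J)\ge r\log n-1-D(r,L)-I_a .
\end{equation}

\subsection{The Upper Bound: One Point in $r$ Covers}

We now use the covers that are switched along the edge $e_a$. Put
$$
i=g_a^{-1}(z_0),\qquad
i_j=\bigl(g^{e_a,j}_a\bigr)^{-1}(z_j),\qquad
Y'_j=g^{e_a,j}_t(i_j)=g^{e_a,j}_{a,t}(z_j).
$$

\begin{lemma}\label{le_same}
For each $j$, the events $i_j\ne i$ and $Y'_j\ne Y_j$ each have probability at
most
$$
p=\frac{Ct(r+\log^3n)}{n}.
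$$
\end{lemma}

\begin{proof}
Let $v=\head e_a$, and call the vertices of $\{v\}\times Z$ {\em marked}.

Consider the lift to $G$ of $(e_1,\ldots,e_a)$ that ends at $(v,z_0)$; it
starts on sheet $i$. Suppose that it visits no marked vertex before time $a$.
Then its first $a-1$ edges are not altered in $\sigma^{e_a,j}$, and its last
edge is redirected to $(v,z_j)$. Hence $i_j=i$.

Next consider the lift to $G$ of $(e_{a+1},\ldots,e_t)$ that starts at
$(v,z_j)$. Suppose that it visits no marked vertex after time $a$. Since
$e_{a+1}\ne\iota e_a$, none of its edges is altered. Hence $Y'_j=Y_j$.

Take either of these two lifts and a time $b\ne a$. By
Lemma~\ref{le_return}, stationarity, and the independence of $Z$, the lift is
at the same vertex at times $a$ and $b$ with probability at most
$C\log^3n/n$. The lift depends on only one entry of $Z$. Given $\sigma$, the
walk, and this entry, each other entry is uniform on $n-1$ points. So at time
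$b$ the lift is at one of the other marked vertices with probability at most
$(r-1)/(n-1)\le r/n$. Summing over $b$ proves the lemma.
\end{proof}

\begin{lemma}\label{le_predict}
For each $j$ we have $\Ent(Y'_j\mid i_j,\cG,J)\le\log n-\delta$.
\end{lemma}

\begin{proof}
Write $\sigma^*=\sigma^{e_a,j}$, and define $g^*_t$ and $X^*$ from $\sigma^*$.
Once the walk and $Z$ are fixed, the map $\sigma\mapsto\sigma^*$ is a
bijection of the set of permutation assignments. So $\sigma^*$ is uniform, and
$\sigma^*$, the walk, and $Z$ are mutually independent. It follows that
$i_j=(g^*_a)^{-1}(z_j)$ is uniform on $[n]$, and independent of the pair
consisting of $\sigma^*$ and the walk.

The variables $\sigma^*,e_0,e_t,X^*$ are functions of $(\cG,J)$. Therefore
\begin{align*}
\Ent(Y'_j\mid i_j,\cG,J)
&\le\Ent\bigl(g^*_t(i_j)\mid i_j,\sigma^*,e_0,e_t,X^*\bigr)\\
&=\frac1n\sum_{m=1}^n\Ent\bigl(g_t(m)\mid\sigma,e_0,e_t,X\bigr).
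\end{align*}
The terms with $m\le K$ vanish. By \eqref{eq_increment}, each other term
equals $\log(n-K)-\delta$, which is in particular non-negative. So the average
is at most $\log n-\delta$.
\end{proof}

By the chain rule, \eqref{eq_fano}, and the last two lemmas,
\begin{align*}
\Ent(Y_j\mid i,\cG,J)
&\le\Ent(i_j\mid i)+\Ent(Y'_j\mid i_j,\cG,J)+\Ent(Y_j\mid Y'_j)\\
&\le\log n-\delta+6p\log n .
\end{align*}
The same $i$ serves for every $j$, so we pay for it only once:
\begin{equation}\label{eq_upper}
\begin{split}
\Ent(Y\mid\cG,J)&\le\Ent(i)+\sum_{j=0}^{r-1}\Ent(Y_j\mid i,\cG,J)\\
&\le\log n+r(\log n-\delta+6p\log n).
\end{split}
\end{equation}

\subsection{Proof of Lemma~\ref{le_switch}}

\begin{proof}
Comparing \eqref{eq_lower} with \eqref{eq_upper}, the terms $r\log n$ cancel,
and we get
$$
\delta\le\frac{I_a}{r}+\frac{\log n+D(r,L)+1}{r}+6p\log n .
$$
Substituting \eqref{eq_window} and the value of $p$ gives \eqref{eq_switch}.
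\end{proof}

\section{Proofs of the Main Theorems}
\label{se_proofs}

\subsection{Proof of Theorem~\ref{th_first}}

\begin{proof}
We may assume that $\epsilon<1$. If $K<\log^3n$, apply Lemma~\ref{le_short}
with $r=K$ and $L=\lceil(1+\epsilon)K\log n/h\rceil$. Since $t\ge L$, we get
$$
D(K,t)\le C\bigl(n^{-1}\log^{18}n+n^{-\epsilon}\bigr),
$$
which is more than enough.

So assume that $\log^3n\le K\le n/\log^6n$, and set
$$
r=\lceil\log^{3/2}n\rceil,\qquad
L=\left\lceil\frac{(r+1)\log n}{h}\right\rceil,\qquad
M=\left\lfloor\frac{K}{r\sqrt{\log n}}\right\rfloor,
$$
$$
\lambda=\frac1{rM},\qquad
T=\lceil(1+\epsilon/2)K\lambda\rceil .
$$
Then $M\to\infty$ and $K\lambda\ge\sqrt{\log n}$, uniformly in $K$. By
Lemma~\ref{le_short}, $D(r,L)\le1$. Also
$$
TML+1=\bigl(1+\epsilon/2+o(1)\bigr)\frac{KL}{r}
\le(1+\epsilon)\frac{K\log n}{h}.
$$
By monotonicity in time, it suffices to bound $D(K,TML+1)$.

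For $0\le k\le K$ and $0\le m\le T$, put $d(k,m)=D(k,mML+1)$. For $k<K$ and
$m\ge1$, we apply Lemma~\ref{le_switch} to $k$ points at time $s=mML+1$. The
second term on the right of \eqref{eq_switch} is at most $2/\sqrt{\log n}$.
For the third term, we have
$$
\frac{s\log n}{n}\le\frac{C}{\log^4n},\qquad
r+\log^3n+\frac{rk}{M}\le C\log^{7/2}n .
$$
Hence, with $\beta=C/\sqrt{\log n}$,
\begin{equation}\label{eq_recursion}
d(k+1,m)\le(1-\lambda)\,d(k,m)+\lambda\,d(k,m-1)+\beta .
\end{equation}

We claim that
\begin{equation}\label{eq_binomial}
d(k,m)\le k\beta+K\log n\cdot\Prob[\Bin(k,\lambda)\ge m].
\end{equation}
This is clear if $k=0$, since $d(0,m)=0$, and if $m=0$, since
$d(k,0)\le K\log n$. The general case follows by induction on $k$ from
\eqref{eq_recursion}, because binomial tails satisfy the same recursion with
equality and with $\beta=0$.

By Chernoff's bound,
$$
\Prob[\Bin(K,\lambda)\ge T]\le e^{-\epsilon^2K\lambda/12}
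\le e^{-\epsilon^2\sqrt{\log n}/12},
$$
which is at most $\log^{-3/2}n$ for large $n$. So \eqref{eq_binomial} gives
$d(K,T)\le CK/\sqrt{\log n}$.
\end{proof}

\subsection{Proof of Corollary~\ref{co_transitive}}

\begin{proof}
Let $t=\lceil(1+\epsilon)K\log n/h\rceil$, and let $Q_\sigma$ be the law of
$g_tx$ for fixed $\sigma$. By \eqref{eq_falling} and Theorem~\ref{th_first},
$$
\EE\bigl[K\log n-\Ent(Q_\sigma)\bigr]\le D(K,t)+\frac{K^2}{n}
\le\frac{CK}{\sqrt{\log n}} .
$$
Apply \eqref{eq_marton} to $Q_\sigma$ and to the uniform distribution on
$[n]_K$, and glue the two couplings. By concavity of the square root, the
expected Hamming distance from $y$ to the support of $Q_\sigma$ is at most
$CK/\log^{1/4}n$. Part~(1) follows from Markov's inequality.

For part~(2), the walks in question carry $x$ to at most
$Cn^{(1-\epsilon)K}$ tuples. Each of these is within Hamming distance
$\epsilon K/2$ of at most $2^Kn^{\epsilon K/2}$ tuples. Since
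$(n)_K\ge(n/2)^K$, part~(2) fails with probability at most
$C(4n^{-\epsilon/2})^K$, which tends to zero.
\end{proof}

\subsection{Proof of Theorem~\ref{th_second}}

\begin{proof}
Let $t_0=\lfloor n/(h\log^5n)\rfloor$. Fix $\eta>0$, and let
$K=\lfloor ht_0/((1+\eta)\log n)\rfloor$. Then $K\le n/\log^6n$, and
Theorem~\ref{th_first} gives
$$
\EE S_\sigma(t_0)\ge\log(n)_K-D(K,t_0)
=\bigl(1-o(1)\bigr)\frac{ht_0}{1+\eta}.
$$
Since $\eta$ is arbitrary, the non-negative random variable
$ht_0+C-S_\sigma(t_0)$ has mean $o(t_0)$. So with probability tending to $1$,
\begin{equation}\label{eq_top}
ht_0+C-S_\sigma(t_0)\le\epsilon ht_0/2 .
\end{equation}

Fix such a $\sigma$, and let $1\le t\le t_0$. Write $t_0=mt+s$ with
$0\le s<t$, so that $mt\ge t_0/2$. By stationarity, $g_{t_0}$ is a product of
$m$ permutations distributed as $g_t$ and one distributed as $g_s$. Hence
$$
S_\sigma(t_0)\le mS_\sigma(t)+hs+C .
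$$
Together with \eqref{eq_top}, this gives
$m\bigl(ht-S_\sigma(t)\bigr)\le\epsilon ht_0/2\le\epsilon hmt$, which is the
claimed bound. The last assertion of the theorem holds because a random
variable of entropy $S$ takes at least $e^S$ values.
\end{proof}

\section{The Limits of the Method}
\label{se_limits}

We close with three remarks on what separates Theorem~\ref{th_first} from the
conjectures in Section~\ref{se_main}.

First, Lemma~\ref{le_same} needs a typical point to avoid the switched edges
for the whole walk. This requires $t$ to be much smaller than $n$, whereas
filling the Galois closure takes order $n\log n$ steps. We have not optimized
the exponent $6$, but no choice of parameters in Lemma~\ref{le_switch} reaches
$K$ of order $n$.

Second, each added point contributes the additive error $\beta$ in
\eqref{eq_recursion}. This is why we obtain a deficiency of $o(K)$ rather than
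$o(1)$, and why Corollary~\ref{co_transitive} allows a few wrong coordinates.

Third, entropy describes typical walks. A non-Alon eigenvalue could be caused
by an exponentially small set of walks that depends on $\sigma$, as happens
with the tangles of \cite{friedman,fk}. Our proof compares the switched covers
along a single walk that is independent of $\sigma$, and so it does not detect
such sets.

\end{document}
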